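\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\boldsymbol{\varepsilon}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Blow-up and non-uniqueness for the unforced $p(\cdot,\cdot)$-Navier--Stokes equations with $\log$-H\"older continuous exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

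\begin{document}
\maketitle

\begin{abstract}
We construct $\log$-H\"older continuous exponents $p\ge2$, arbitrarily close to $2$ and smooth outside a single point of space-time, for which the three-dimensional $p(\cdot,\cdot)$-Navier--Stokes equations without external force lose both regularity and uniqueness. For an open set of initial values, which contains small smooth fields, every Leray--Hopf solution becomes unbounded at this point and has uncountably many Leray--Hopf continuations. The same happens for the Navier--Stokes equations with a scalar viscosity that lies between two positive constants. The proof rests on a density theorem: products of Stokes semigroups with scalar viscosities supported in a ball approximate every linear contraction that fixes the fields which are rigid in this ball.
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a bounded domain with smooth boundary, $I:=(0,T)$, $T<\infty$, and $Q_T:=I\times\Omega$. In the simplest model, an electro-rheological fluid on which no external force acts obeys the $p(\cdot,\cdot)$-Navier--Stokes equations
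\begin{equation}\label{eq:model}
\begin{aligned}
\partial_tu+\dv(u\otimes u)-\dv S(\cdot,\cdot,\sg(u))+\nabla\pi&=0,\quad \dv u=0&&\text{ in }Q_T,\\
u&=0&&\text{ on }I\times\partial\Omega,\\
u(0)&=u_0&&\text{ in }\Omega.
\end{aligned}
\end{equation}
Here, $\sg(u):=\frac12(\nabla u+\nabla u^\top)$, and the extra stress tensor is
\begin{equation}\label{eq:stress}
S(t,x,A):=(1+|A|)^{p(t,x)-2}A .
\end{equation}
The exponent encodes the applied electric field and is treated as a given function (cf.~\cite{Ru00}). The customary hypothesis on it is $\log$-H\"older continuity, i.e., $|p(z)-p(z')|\le c/\log(e+1/|z-z'|)$ for all $z,z'\in\overline{Q_T}$.

Under this hypothesis Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR20} developed the function spaces and the formula of integration by parts for parabolic problems with symmetric gradient structure, with \eqref{eq:model} as their long term goal. Weak solutions of \eqref{eq:model} are constructed in \cite{Ka23,BGSW22} for $p\ge\frac{11}5$; see \cite{Pa11,Ka23} for smaller exponents. In these results a $\log$-H\"older continuous exponent behaves like a constant one, and it is natural to ask whether this is also true for regularity and uniqueness. For constant $p\ge\frac{11}{5}$, weak solutions with regular initial values are unique \cite{BKP18}. For $p=2$, a smooth initial value which is small in $L^3$ generates a global smooth solution \cite{GM85}, and this is the only Leray--Hopf solution. For Lipschitz exponents in a suitable range, space-periodic strong solutions exist globally \cite{Ru00}. We show that the answer is negative, even for small smooth data and for a fluid which is everywhere at least as viscous as the Newtonian one.\footnote{The spaces $H(\Omega)$, $\V(\Omega)$ and Leray--Hopf solutions are defined in Section~\ref{sec:2}. There we also prove that such solutions exist.}

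\begin{thm}\label{thm:main}
Let $x_*\in\Omega$ and $\delta\in(0,\frac12]$. Then, there exist $t_*\in I$, an exponent $p$ and an open set $\mathcal U\subseteq H(\Omega)$ with the following properties:
\begin{description}
\item[(i)] $p$ is $\log$-H\"older continuous in $\overline{Q_T}$ and smooth except at $(t_*,x_*)$. Moreover, $2\le p\le2+\delta$, and $p(t,x)=2$ if $|t-t_*|+|x-x_*|\ge\delta$.
\item[(ii)] $\mathcal U$ contains a field $u_0\in\V(\Omega)$ with $\|u_0\|_{L^3(\Omega)}\le\delta$.
\item[(iii)] Every Leray--Hopf solution $u$ of \eqref{eq:model} with $u_0\in\mathcal U$ satisfies, for every $r>0$,
\[
\liminf_{t\uparrow t_*}\,(t_*-t)^{\frac12}\|u(t)\|_{L^\infty(B_r(x_*))}>0,\qquad \lim_{t\uparrow t_*}\|u(t)\|_{L^3(B_r(x_*))}=\infty .
\]
\item[(iv)] For every such $u$ there exist uncountably many Leray--Hopf solutions on $[0,T]$ which coincide with $u$ on $[0,t_*]$.
\end{description}
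\end{thm}

The proof applies equally to a linear stress.

\begin{thm}\label{thm:visc}
Let $x_*\in\Omega$ and $\delta>0$. Then, there exist $t_*\in I$, an open set $\mathcal U\subseteq H(\Omega)$ and a bounded function $\mu:\overline{Q_T}\to[1,\infty)$, smooth except at $(t_*,x_*)$, such that assertions (ii)--(iv) of Theorem~\ref{thm:main} hold for \eqref{eq:model} with $S(t,x,A):=\mu(t,x)A$.
\end{thm}

Let us compare this with earlier work. Burczak, Modena and Sz\'ekelyhidi \cite{BMS21} proved non-uniqueness of Leray--Hopf solutions for constant $p<\frac65$ by convex integration. For $p=2$, Jia and \v{S}ver\'ak \cite{JS15} proposed a scenario based on unstable self-similar solutions. It was realized with a singular force by Albritton, Bru\'e and Colombo \cite{ABC22}, and a computer-assisted proof with a singular initial value is given in \cite{HWY25}. Blow-up at the self-similar rate is excluded for exactly self-similar solutions with $p=2$ and profile in $L^3$ \cite{NRS96}. Blow-up does occur for the Navier--Stokes inequality \cite{Sch85}, for Tao's averaged Navier--Stokes equations \cite{Tao16}, and for parabolic systems with suitable coefficient tensors \cite{Mo17}. In Theorems~\ref{thm:main} and~\ref{thm:visc} the initial value may be smooth, there is no force, the convective term is the true one, and the stress is a positive multiple of $\sg(u)$. We know of no earlier example of non-uniqueness of Leray--Hopf solutions with these features and $p\ge 2$.

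The starting point is the following observation. If $|\sg(u)|$ is of order $\ell^{-2}$, then the exponent $2+\log\mu/\log(\ell^{-2})$ produces approximately the viscosity $\mu$. Repeating one smooth pattern $\mu$ at a geometric sequence of scales $\ell$ yields an exponent which is $\log$-H\"older continuous, however large and complicated $\mu$ is. We therefore determine what a scalar viscosity can do to a flow in a very short time. It can imitate any linear contraction which fixes the fields that are rigid in the region where it acts. Combined with the convective term, it can also imitate a certain non-linear map. One pattern then sends energy to ever smaller scales and leaves a reservoir behind at each scale. After the singular time, a second pattern uses these reservoirs to amplify an arbitrarily small seed of either sign.

Several ideas are borrowed. That isotropic materials of high contrast can imitate very general non-local energies, by way of networks of bars, was discovered for compressible elasticity by Camar-Eddine and Seppecher \cite{CS03}. Section~\ref{sec:3} gives a self-contained counterpart for incompressible evolutions. Steering by repeated projections is the Zeno effect \cite{AV80}. The system \eqref{eq:ode} below is the pump gate of Tao \cite{Tao16}, who introduced the strategy of building a cascade from such gates. Non-uniqueness through a transfer of information from small to large scales appears in a dyadic model of Palasek \cite{Pal24}.

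We do not claim that $(t_*,x_*)$ is the only singular point, and we do not derive $p$ from a solution of Maxwell's equations. Our exponent is not H\"older continuous, and the method gives no information on constant exponents.

\medskip
\textbf{Plan of the paper:} Section~\ref{sec:2} contains the notation and the facts on Leray--Hopf solutions that we use. In Section~\ref{sec:3} we characterize the semigroup generated by scalar viscosities. In Section~\ref{sec:4} we rescale the equations and derive a relative energy inequality. In Section~\ref{sec:5} we realize linear and non-linear maps by suitable exponents. In Section~\ref{sec:6} we apply this at infinitely many scales and prove Theorems~\ref{thm:main} and~\ref{thm:visc}.

\section{Preliminaries}\label{sec:2}

\subsection{Function spaces}

We write $B_r:=B_r(0)$ and $B:=B_1$. The norm and the scalar product of $L^2(\R^3)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_q$ is the norm of $L^q$. For an open set $G\subseteq\R^3$, let $\V(G)$ be the space of solenoidal fields in $C_0^\infty(G)^3$, and let $H(G)$ and $V(G)$ be its closures in $L^2$ and $W^{1,2}$. Fields are extended by zero, and we omit $G$ if $G=\R^3$. The Helmholtz projection onto $H$ is $P$, and $\Pi_X$ is the orthogonal projection onto a closed subspace $X\subseteq H$. Recall that $\|\nabla y\|^2=2\|\sg(y)\|^2$ for $y\in V$, and that $\V(\R^3\setminus\{0\})$ and $\Delta\V$ are dense in $H$. For $N>0$, the dilation $U_Nz:=N^{3/2}z(N\,\cdot)$ is an isometry of $H$.

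A \textbf{rigid motion} is a field $x\mapsto a+b\times x$. By $W(K)$ we denote the closed subspace of all $u\in H$ which coincide almost everywhere in the set $K$ with a single rigid motion. A \textbf{contraction} is a linear operator of norm at most $1$. If $m:[0,\infty)\to[0,\infty)$ is non-decreasing, then all matrices $A,A'$ satisfy
\begin{equation}\label{eq:mono}
\big(m(|A|)A-m(|A'|)A'\big):(A-A')\ge\tfrac12\big(m(|A|)+m(|A'|)\big)|A-A'|^2 ,
\end{equation}
because the difference of the two sides is $\frac12(m(|A|)-m(|A'|))(|A|^2-|A'|^2)$.

\subsection{Leray--Hopf solutions}

From now on, all exponents are continuous with $2\le p\le\frac52$.

\begin{defn}
A weakly continuous function $u:[s_0,s_1]\to H(\Omega)$ with $u\in L^2(s_0,s_1;V(\Omega))$ and $\iint|\sg(u)|^p<\infty$ is a \textbf{Leray--Hopf solution} on $[s_0,s_1]$, if
\begin{equation}\label{eq:weak}
\tfrac{d}{dt}(u,\varphi)=(u\otimes u,\nabla\varphi)-(S(\cdot,\cdot,\sg(u)),\sg(\varphi))\quad\text{ for all }\varphi\in\V(\Omega)
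\end{equation}
in the sense of distributions, and if
\[
\|u(t)\|^2+2\int_s^t(S(\cdot,\cdot,\sg(u)),\sg(u))\le\|u(s)\|^2
\]
holds for $s=s_0$ and for almost every $s>s_0$, and in both cases for all $t\ge s$.
\end{defn}

We set $\En(s_0):=\|u(s_0)\|^2$ and $\En(t):=\operatorname{ess\,lim}_{s\uparrow t}\|u(s)\|^2$ for $t>s_0$. Then $\En(t)\ge\|u(t)\|^2$, and with $\En$ in place of $\|u\|^2$ the energy inequality holds for all $s\le t$. We call $t$ a \textbf{regular time} if $\En(t)=\|u(t)\|^2$ and $u(t)\in V(\Omega)$. Almost every time is regular. For $a\in H$ we define
\[
D(t;a):=\big(\|u(t)-a\|^2+\En(t)-\|u(t)\|^2\big)^{\frac12}=\big(\En(t)-2(u(t),a)+\|a\|^2\big)^{\frac12}.
\]
This quantity dominates $\|u(t)-a\|$ and is Lipschitz continuous in $a$ with constant $1$.

The next result combines local existence of strong solutions of the Navier--Stokes equations with weak-strong uniqueness (cf.~\cite[Chapter 6]{RRS16}).

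\begin{prop}\label{prop:leray}
There exists $c_\Omega>0$ with the following property. Let $u$ be a Leray--Hopf solution, let $t_1$ be a regular time, and let $p=2$ in $[t_1,t_2]\times\Omega$. If $(t_2-t_1)\|\nabla u(t_1)\|^4\le c_\Omega$, then $t_2$ is a regular time and $\|\nabla u(t_2)\|\le2\|\nabla u(t_1)\|$.
\end{prop}

For $j\in\mathbb N$, the \textbf{$j$-th regularized problem} is \eqref{eq:model} with the stress $S(t,x,A)+j^{-1}|A|^{1/2}A$, which has the constant growth exponent $\frac52$. By the classical theory of Ladyzhenskaya and Lions \cite[Chapter 2, Section 5]{Li69}, this problem has a weak solution for every initial value in $H(\Omega)$, and the energy equality holds. The solution is unique and depends continuously on the initial value, because two solutions satisfy $\frac{d}{dt}\|u-\tilde u\|^2\le c\|\nabla u\|_{5/2}^{5/2}\|u-\tilde u\|^2$ (cf.~\cite[Section~3]{BKP18}).

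We need the following stability property, which in particular gives existence. The choice of truncation levels in its proof is modelled on the Lipschitz truncation method \cite{DRW10}.

\begin{prop}\label{prop:exist}
Let $s_n\downarrow s_0$, $j_n\to\infty$ and $a_n\to a$ in $H(\Omega)$. Let $u_n$ solve the $j_n$-th regularized problem on $[s_n,T]$ with $u_n(s_n)=a_n$. Then, there exist a Leray--Hopf solution $u$ on $[s_0,T]$ with $u(s_0)=a$ and a subsequence such that $u_n(t)\rightharpoonup u(t)$ in $H(\Omega)$ for every $t>s_0$.
\end{prop}

\begin{proof}
\textbf{Step 1:} Put $e_n:=\sg(u_n)$ and $\sigma_n:=S(\cdot,\cdot,e_n)$. By the energy equality, $u_n$ is bounded in $L^\infty L^2\cap L^2W^{1,2}\subseteq L^{10/3}$, and $\iint(|e_n|^p+j_n^{-1}|e_n|^{5/2})\le c$. Hence, $\sigma_n$ and $G_n:=j_n^{-1}|e_n|^{1/2}e_n-u_n\otimes u_n$ are bounded in $L^{5/3}$, and the functions $(u_n,\varphi)$, $\varphi\in\V(\Omega)$, are equicontinuous in time. By the Aubin--Lions lemma we may assume, locally in $(s_0,T]$, that $u_n\to u$ in $L^3$, that $G_n$ converges in $L^{3/2}$ and that $\sigma_n$ converges weakly. We may also assume that $u_n(t)\to u(t)$ in $H(\Omega)$, weakly for all $t$ and strongly for almost all $t$. All assertions follow from this and from lower semicontinuity, once we know that $(e_n)$ is a Cauchy sequence in measure on each cube $Q_0\subset\subset(s_0,T)\times\Omega$.

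\step{Step 2:} Fix $\Lambda\ge1$. Divide $Q_0$ into finitely many cubes $Q=J\times Q'$, each with a constant $\alpha$ such that $\frac12\alpha\le\Lambda^{p-2}\le2\alpha$ in $Q$. We regard $\Omega$ as a subset of a large torus $\mathbb T$. For a symmetric tensor field $F$ on $J\times\mathbb T$, let $\mathcal TF:=\sg(v)$, where $v$ is the solenoidal solution of
\[
\partial_tv-\alpha\dv\sg(v)+\nabla\pi=\alpha\dv F
\]
with zero initial value. By maximal regularity, $\mathcal T$ is bounded in $L^q(J\times\mathbb T)$ for $1<q<\infty$. Rescaling time shows that the bound does not depend on $\alpha$ and $J$. Testing with $v$ gives
\begin{equation}\label{eq:Tsign}
\iint(F+\mathcal TF):\mathcal TF\le0\quad\text{ for }F\in L^2 .
\end{equation}
Set $e:=(e_n-e_m)1_Q$, $\Sigma:=\alpha^{-1}(\sigma_n-\sigma_m)1_Q$ and $F:=\Sigma-e$. We claim that
\begin{equation}\label{eq:Tclaim}
\|\mathcal TF-e\|_{3/2}\to0\quad(n,m\to\infty).
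\end{equation}
Let $v$ be the solution belonging to $F+\alpha^{-1}(G_n-G_m)1_Q$. These data tend weakly to zero in $L^{5/3}$. Thus, $\nabla v$ is bounded in $L^{5/3}$, and $v\to0$ in $L^{3/2}$ by the Aubin--Lions lemma. The field $y:=v-(u_n-u_m)1_Q$ tends to zero in $L^{3/2}$ and solves the homogeneous Stokes system away from $\partial Q$. There, $\curl y$ solves a heat equation and therefore tends to zero locally uniformly. As $\dv y=0$ there, we obtain $\nabla y\to0$ in $L^{3/2}_{\rm loc}$ away from $\partial Q$. Since $\sg(v)-e$ is bounded in $L^{5/3}$ and $G_n-G_m\to0$ in $L^{3/2}$, \eqref{eq:Tclaim} follows.

\step{Step 3:} Let $g:=1+|e_n|+|e_m|$, let $\chi$ be the indicator function of $Q\cap\{g\le\Lambda\}$, and let $\chi':=1_Q-\chi$. We have $|e|+|\Sigma|\le c\chi g+c\chi' g^{p-1}\Lambda^{2-p}$. The field
\[
R:=\mathcal T(\chi F)-\chi e=\chi'e-\mathcal T(\chi'F)+(\mathcal TF-e)
\]
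satisfies $\iint(\chi\Sigma+R):(\chi e+R)\le0$ by \eqref{eq:Tsign}. Moreover, $\alpha\Sigma:e\ge|e|^2$ by \eqref{eq:mono}. Using \eqref{eq:Tclaim} and $XY\le\Lambda^{-1}X^3+\Lambda^{1/2}Y^{3/2}$, we infer
\begin{align*}
\iint\chi|e|^2&\le c\alpha\|\chi g\|_3\|\chi'g^{p-1}\Lambda^{2-p}\|_{3/2}+o(1)\\
&\le c\iint g^p\Big(\chi\,(g/\Lambda)^{3-p}+\chi'(\Lambda/g)^{\frac{3-p}2}\Big)+o(1).
\end{align*}
Summing over the cubes yields, with $c$ independent of $\Lambda$,
\[
\iint_{Q_0\cap\{g\le\Lambda\}}|e_n-e_m|^2\le c\iint_{Q_0}g^p\min\{g/\Lambda,\Lambda/g\}^{\frac14}+o(1).
\]
We average over $\Lambda=2^i$, $k\le i<2k$, and get $\iint_{Q_0\cap\{g\le2^k\}}|e_n-e_m|^2\le c/k+o(1)$. Since $|\{g>2^k\}|\le c4^{-k}$, the sequence $(e_n)$ is a Cauchy sequence in measure.
\end{proof}

\section{The semigroup generated by scalar viscosities}\label{sec:3}

This section is purely linear. For $0\le\nu\in C_0^\infty(B)$, let $A_\nu$ be the Friedrichs extension in $H$ of the operator $z\mapsto-P\dv(\nu\,\sg(z))$, $z\in\V$. Its form is $\mathfrak a_\nu(z,y):=(\nu\,\sg(z),\sg(y))$, and its form domain $Z_\nu$ contains $V$. Let $\mathcal S$ be the closure, in the strong operator topology, of the set of all finite products of operators $e^{-A_\nu}$.

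\begin{thm}\label{thm:semi}
$\mathcal S$ is the set of all contractions $L$ of $H$ such that $Lw=w$ for every $w\in W(B)$.
\end{thm}

\begin{rmk}
For the full gradient and without the pressure, the corresponding semigroups obey the maximum principle. Hence, Theorem~\ref{thm:semi} has no analogue in that setting.
\end{rmk}

We first show that a high viscosity can join two separate bodies rigidly, without affecting the fluid between them.

\begin{lem}\label{lem:rigid}
Let $K\subseteq B$ be a closed ball, a closed spherical shell, or the union of two disjoint such sets. Then, $\Pi_{W(K)}\in\mathcal S$.
\end{lem}

\begin{proof}
Choose a closed segment $\Gamma\subseteq B$ such that $K\cup\Gamma$ is connected, and let $\nu_n$ be positive exactly in the open $\frac1n$-neighbourhood of $K\cup\Gamma$. The projection onto $X_n:=\ker A_{\nu_n}$ is the strong limit of the powers of $e^{-A_{\nu_n}}$, so it belongs to $\mathcal S$. We have $X_n\subseteq W(K)$. Every $z\in\V$ which is rigid near $K\cup\Gamma$ lies in $X_n$ for large $n$. It remains to show that such fields are dense in $W(K)$.

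Every rigid motion agrees in $B$ with an element of $\V$. Thus, it suffices to show that $v=0$ whenever $v\in H$ vanishes in $K$ and is orthogonal to $\V(\R^3\setminus(K\cup\Gamma))$. By de Rham's theorem, $v=\nabla q$ outside $K\cup\Gamma$. Almost every line parallel to a coordinate axis misses $\Gamma$, so that $v=\nabla q$ in $\R^3\setminus K$. We extend $q$ to $\R^3$ with $\nabla q\in L^2$ and obtain $\|v\|^2=(v,\nabla q)=0$.
\end{proof}

Let $\mathcal S_w$ be the closure of $\mathcal S$ in the weak operator topology. It is sequentially compact in this topology, and it is a semigroup, since multiplication is separately continuous. Let $\mathcal L$ be the family of closed subspaces $X\subseteq H$ with $\Pi_X\in\mathcal S_w$.

\begin{lem}\label{lem:lattice}
The family $\mathcal L$ has the following properties:
\begin{description}
\item[(i)] It is closed under finite intersections.
\item[(ii)] Let $X_n\in\mathcal L$ and let $X$ be a closed subspace. Assume that $\dist(v,X_n)\to0$ for $v\in X$ and that $\liminf\dist(v,X_n)>0$ for $v\notin X$. Then, $X\in\mathcal L$.
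\end{description}
\end{lem}

\begin{proof}
If $L\in\mathcal S_w$ is self-adjoint and non-negative, then $L^n$ converges strongly to the projection onto $\ker(\mathrm{id}-L)$. So this kernel belongs to $\mathcal L$. For (i) take $L=\Pi_X\Pi_{X'}\Pi_X$. For (ii) let $L$ be the weak limit of a subsequence of $(\Pi_{X_n})$. Along this subsequence, $(v-Lv,v)=\lim\dist(v,X_n)^2$.
\end{proof}

Next, we impose linear constraints by means of bars and joints. Let $Y\subseteq\R^3$ be finite. A \textbf{linkage} on $Y$ consists of a finite set of nodes $i$ with positions $\xi_i\in\R^3$, and of a set of bars, i.e., pairs of nodes with different positions. Each $x\in Y$ is a node with $\xi_x=x$. The other nodes are called auxiliary, and several nodes may share a position. A \textbf{flex} is a family of vectors $v_i\in\R^3$ with $(v_i-v_j)\cdot(\xi_i-\xi_j)=0$ for every bar $\{i,j\}$. The linkage \textbf{represents} the linear form $\mathfrak f(v)=\sum_{x\in Y}\mathfrak f_x\cdot v_x$, if the restrictions of its flexes to $Y$ form exactly the kernel of $\mathfrak f$. For distinct $x,y\in Y$ we put $\mathfrak b_{xy}(v):=(v_x-v_y)\cdot(x-y)$.

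\begin{lem}\label{lem:link}
Let $Y$ not be contained in a line. Then, each form in a dense subset of $\operatorname{span}\{\mathfrak b_{xy}\}$ is represented by linkages whose auxiliary nodes are arbitrarily close to $Y$.
\end{lem}

\begin{proof}
Suppose that $\mathfrak f$ is represented and that $\mathfrak f_y$ is not a multiple of $x-y$. We claim that $\mathfrak f+t\mathfrak b_{xy}$ is represented for every $t\in\R$. The vectors $c:=\mathfrak f_y-t(x-y)$ and $x-y$ are linearly independent. Turn the node $y$ into an auxiliary node $y'$. Add a new node $y$ at the same position, a node $y''$ at $y+\rho c$ with $\rho>0$ small, and the bars $\{x,y'\}$, $\{y',y''\}$, $\{y'',y\}$. After elimination of $v_{y''}$, the new bars impose
\[
(x-y)\cdot v_{y'}=(x-y)\cdot v_x,\qquad c\cdot v_{y'}=c\cdot v_y .
\]
These equations can be solved for $v_{y'}$ whatever $v_x$ and $v_y$ are. They imply $\mathfrak f_y\cdot v_{y'}=\mathfrak f_y\cdot v_y+t\mathfrak b_{xy}(v)$, which proves the claim.

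As $Y$ is not collinear, we can list the forms $\mathfrak b_{xy}$ as $\mathfrak b^1,\dots,\mathfrak b^J$ so that each segment $[x,y]$ but the first shares an endpoint with an earlier, non-parallel one. A single bar represents $t_1\mathfrak b^1$ for $t_1\neq0$. If $(t_1,\dots,t_J)$ avoids finitely many proper subspaces of $\R^J$, the claim applies successively to all partial sums of $\sum_j t_j\mathfrak b^j$.
\end{proof}

Let $\mathcal F(G)$ be the space of all fields $P\dv\sigma$ with a symmetric $\sigma\in C_0^\infty(G)^{3\times3}$. If $G$ is a ball, then $\mathcal F(G)^\perp=W(G)$. Note that $\Delta\V(G)\subseteq\mathcal F(G)$, since $\Delta z=2\dv\sg(z)$ for $z\in\V$.

\begin{prop}\label{prop:hyper}
For every $f\in\mathcal F(B)\setminus\{0\}$, the hyperplane $f^\perp$ belongs to $\mathcal L$.
\end{prop}

\begin{proof}
\textbf{Step 1:} Let $f=P\dv\sigma$ and write $\sigma=\sum_\zeta s_\zeta\,\zeta\otimes\zeta$ with $s_\zeta\in C_0^\infty(B_R)$, $R<1$, where $\zeta$ runs through the three coordinate vectors and their pairwise sums. For small $\beta>0$ let $Y:=\beta\mathbb Z^3\cap B_R$. Summation by parts gives
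\[
-\beta\sum_{x,\zeta}s_\zeta(x)\,\mathfrak b_{x+\beta\zeta,x}(v)=\beta^3\sum_{x,\zeta}\frac{s_\zeta(x)-s_\zeta(x-\beta\zeta)}{\beta}\,\zeta\cdot v_x .
\]
Hence, Lemma~\ref{lem:link} provides a linkage on $Y$, with auxiliary nodes within distance $\beta/16$ of $Y$, which represents a form $\mathfrak f^\beta$ with
\begin{equation}\label{eq:fbeta}
\max_{x\in Y}|\beta^{-3}\mathfrak f^\beta_x-\dv\sigma(x)|\to0\quad(\beta\to0).
\end{equation}

\step{Step 2:} We assign to each node the shell $K_i:=\{r_i\le|\cdot-\xi_i|\le2r_i\}$. For $i\in Y$ we take $r_i:=\beta/8$. For the auxiliary nodes we take $r_i\le\rho$, with $\rho>0$ small, such that the enlarged shells $\{r_i/2\le|\cdot-\xi_i|\le4r_i\}$ are pairwise disjoint and lie in the cavities $B_{\beta/8}(x)$, $x\in Y$. We cut $K_i$ into concentric layers: one of thickness at most $\rho$ for each bar ending at $i$, and one main layer. Let $X_\beta$ consist of all $u\in H$ which are rigid on each main layer and which, for each bar, coincide with a single rigid motion on its two layers. By Lemma~\ref{lem:rigid} and Lemma~\ref{lem:lattice}~(i), $X_\beta\in\mathcal L$.

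Let $u\in X_\beta$. As $\dv u=0$, the rigid motions on adjacent layers of $K_i$ have the same normal component on the common sphere. Thus, they have the same value $v_i$ at $\xi_i$, and $v_i$ is the mean value of $u$ over $K_i$. In other words, each shell is a ball joint. Consequently, $(v_i)$ is a flex and $\mathfrak f^\beta(v)=0$. The shells $K_x$, $x\in Y$, are arranged periodically and fill a fixed fraction of the volume. Hence, by \eqref{eq:fbeta}, the fields $\sum_{x\in Y}\mathfrak f^\beta_x|K_x|^{-1}1_{K_x}$ converge weakly in $L^2$ to $\dv\sigma$. They are orthogonal to $X_\beta$. Therefore, $\liminf_{\beta\to0}\dist(u,X_\beta)>0$ for every $u\notin f^\perp$.

\step{Step 3:} Let $z\in\V$ satisfy $\mathfrak f^\beta(z|_Y)=0$, and extend $z|_Y$ to a flex $(v_i)$ by a fixed linear operator. We modify $z$ three times.

First, near each $x\in Y$ we write $z-z(x)=\curl\psi_x$, where
\[
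\psi_x(y):=\int_0^1s\,\big(z(x+s(y-x))-z(x)\big)\times(y-x)\,ds .
\]
We subtract $\curl(\chi_x\psi_x)$, with a standard cut-off function $\chi_x$ between $B_{\beta/4}(x)$ and $B_{\beta/2}(x)$. The field is now equal to $z(x)$ in $B_{\beta/4}(x)$, and it has changed by at most $c\beta\|\nabla z\|_\infty$.

Second, for an auxiliary node $i$ in the cavity of $x$, we add $\frac12\curl(\chi_i\,(v_i-z(x))\times(\cdot-\xi_i))$. Here, $\chi_i$ is equal to $1$ on $K_i$, is supported in the enlarged shell, and satisfies $|\nabla\chi_i|\le c/r_i$. The field is now equal to $v_i$ on $K_i$ for every node $i$.

Third, for each bar $\{i,j\}$ there is a rigid motion with the values $v_i$ at $\xi_i$ and $v_j$ at $\xi_j$, and we choose it linearly in $(v_i,v_j)$. We replace the field by this rigid motion on the two layers of the bar. On each layer this adds a rotation about its centre, so the field stays solenoidal.

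The resulting field lies in $X_\beta$. The last two changes are bounded by $C_\beta\|z\|_\infty$, independently of $\rho$, and the measure of their support tends to zero with $\rho$. Fixing $\rho=\rho(\beta)$ small, we obtain $\dist(z,X_\beta)\le c\beta\|z\|_{C^1}$.

Finally, let $z\in\V\cap f^\perp$, and fix $z_0\in\V$ with $(f,z_0)=1$. By \eqref{eq:fbeta}, there are $t_\beta\to0$ such that $\mathfrak f^\beta$ vanishes on $(z-t_\beta z_0)|_Y$. Hence, $\dist(z,X_\beta)\to0$. As $\V\cap f^\perp$ is dense in $f^\perp$, Lemma~\ref{lem:lattice}~(ii) gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Fine mollifications of a field in $W(B)$ lie in $\ker A_\nu$. Thus, each element of $\mathcal S$ fixes $W(B)$. We prove the converse.

\step{1. Reflections:} Let $f,k\in\mathcal F(B)$ be orthonormal, and let $f_j:=\cos(j\pi/n)k+\sin(j\pi/n)f$. The product $\Pi_{f_n^\perp}\cdots\Pi_{f_0^\perp}$ lies in $\mathcal S_w$ by Proposition~\ref{prop:hyper}. It maps $k$ to $0$ and $f$ to $-\cos^n(\pi/n)f$, and it fixes $\{f,k\}^\perp$. We let $n\to\infty$, and then we let $k$ run through an orthonormal sequence. This shows that the reflection $u\mapsto u-2(u,f)f$ lies in $\mathcal S_w$. If contractions converge weakly to an isometry, they converge strongly. Hence, the reflection lies in $\mathcal S$. So does every orthogonal map of a finite-dimensional subspace of $\mathcal F(B)$, extended by the identity.

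\step{2. Contractions:} Let $L$ be a contraction which fixes $W(B)$. Then, $L$ leaves $W(B)^\perp=\overline{\mathcal F(B)}$ invariant. Thus, $L$ is a strong limit of operators $L_E:=\Pi_EL\Pi_E+\mathrm{id}-\Pi_E$ with finite-dimensional $E\subseteq\mathcal F(B)$. Fix $E$. For $r\in(0,1)$ choose $E'\subseteq\mathcal F(B_r)$, orthogonal to $E$ and of the same dimension. There is an orthogonal map $O$ of $E\oplus E'$ with $\Pi_EO=\Pi_EL$ on $E$; we extend it by the identity. The projection $\Pi_r$ onto $W(B_r)$ lies in $\mathcal S$ by Lemma~\ref{lem:rigid}, annihilates $E'$, and tends strongly to the identity as $r\to0$. For $a\in H$, the difference $Oa-L_Ea$ is the sum of an element of $E'$ and of $(O-\mathrm{id})\Pi_{E'}a$, whose norm is at most $2\|a-\Pi_ra\|$. Hence, $\Pi_rO\to L_E$ strongly, and $L_E\in\mathcal S$.
\end{proof}

\section{Rescaled flows and relative energy inequality}\label{sec:4}

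In this section and the next one, we assume that $x_*=0\in\Omega$ and fix an amplitude $\eta\in(0,1]$. We consider scales $\ell\in(0,1)$ so small that $\overline{B_2}\subseteq\Omega_\ell:=\ell^{-1}\Omega$.

\begin{defn}
A \textbf{flow at scale $\ell$} on $[0,\tau]$ is a function
\[
v(t,x):=\eta^{-1}\ell\,u(t_0+\ell^2t,\ell x),
\]
where $u$ is a Leray--Hopf solution on an interval containing $[t_0,t_0+\ell^2\tau]$. The exponent, the regular times and the quantities $\En$ and $D$ are transferred to the new variables.

A \textbf{control} of duration $\tau$ is a smooth function $\mu\ge1$ such that $\mu-1$ has compact support in $(0,\tau)\times B$. The flow is \textbf{governed} by $\mu$, if its exponent is $p=2+\log\mu/\log(\ell^{-2})$.

An \textbf{$M$-background} is a field $h\in V(\Omega_\ell)$ with $h=0$ in $B$ and $\|\nabla h\|\le M$.
\end{defn}

A flow solves $\partial_tv+\eta\dv(v\otimes v)-\dv S_\ell(\sg(v))+\nabla\pi=0$ with $S_\ell(A):=(1+\eta\ell^{-2}|A|)^{p-2}A$. If it is governed by $\mu$, then
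\begin{equation}\label{eq:Sl}
S_\ell(A)=\mu\,(\ell^2+\eta|A|)^{p-2}A .
\end{equation}
Backgrounds will carry the part of the solution that lives at larger scales. It is essential that no estimate depends on their $L^2$-norm. They arise as follows.

\begin{lem}\label{lem:split}
Every $v\in V(\Omega_\ell)$ with $\|\nabla v\|\le M$ can be written as $v=h+a$, where $h$ is a $cM$-background and $a\in V(B_2)$ satisfies $\|a\|+\|\nabla a\|\le cM$. The constant $c$ is absolute.
\end{lem}

\begin{proof}
Take $\chi\in C_0^\infty(B_2)$ with $\chi=1$ in $B$, and put $a:=\chi v-\mathcal B(\nabla\chi\cdot v)$, where $\mathcal B$ is the Bogovski\u{\i} operator of $B_2\setminus\overline B$. The bounds follow from $\|v\|_6\le cM$.
\end{proof}

Differential inequalities for $D^2$ are understood to be integrated over arbitrary subintervals. Suppose that $p=2$ outside $B$. Let $w=h+z$, where $h$ is a background and $z$ is a $C^1$-curve in a finite-dimensional subspace of $\V(\Omega_\ell)$. Since $h$ is a $W^{1,2}$-limit of fields in $\V(\Omega_\ell\setminus\overline B)$, the field $w$ is an admissible test function. Subtracting the weak formulation from the energy inequality gives, with $y:=v-w$,
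\begin{equation}\label{eq:rel}
\tfrac12\tfrac{d}{dt}D(t;w)^2+(S_\ell(\sg(v)),\sg(y))\le-(\partial_tw+\eta\,v\cdot\nabla w,y).
\end{equation}
If $p=2$ everywhere, this holds for any time-independent $w\in V(\Omega_\ell)$ as well. H\"older's and Sobolev's inequalities yield, for all $h,y\in V$,
\begin{equation}\label{eq:conv}
|((y+h)\cdot\nabla h,y)|\le c\|\nabla h\|\,\|y\|^{\frac12}\big(\|\nabla y\|^{\frac32}+\|\nabla h\|\,\|\nabla y\|^{\frac12}\big).
\end{equation}

\begin{prop}[Relative energy inequality]\label{prop:rel}
For every $M>0$ there is a constant $C_M$, depending only on $M$, such that the following holds for all $M$-backgrounds $h$:
\begin{description}
\item[(i)] Every flow with $p=2$ outside $B$ satisfies $\frac{d}{dt}D(t;h)^2\le C_M(1+D(t;h)^2)$.
\item[(ii)] Let $\mu$ be a control and let $\mathcal Z$ be a bounded subset of a finite-dimensional subspace of $\V$. If $\ell$ is small, depending on $\mu$, $\mathcal Z$ and $\eta$, then every flow governed by $\mu$ and every $C^1$-curve $z$ in $\mathcal Z$ satisfy, with $y:=v-h-z$ and $D:=D(t;h+z)$,
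\begin{align*}
\tfrac12\tfrac{d}{dt}D^2+\tfrac1{16}(\mu\,\sg(y),\sg(y))&\le-(\partial_tz+\eta\,z\cdot\nabla z,y)-(\mu\,\sg(z),\sg(y))\\
&\quad+\eta\|\nabla z\|_\infty D^2+C_M(1+D^2+\|z\|_3^2).
\end{align*}
\end{description}
\end{prop}

\begin{proof}
\textbf{ad (i)} We have $S_\ell(\sg(h))=\sg(h)$. Thus, \eqref{eq:mono} gives $(S_\ell(\sg(v)),\sg(y))\ge\|\sg(y)\|^2-M\|\sg(y)\|$. Now use \eqref{eq:rel}, \eqref{eq:conv} and Young's inequality.

\step{ad (ii)} We claim that, as $\ell\to0$, uniformly for all $A$ and for $A'$ in a bounded set,
\begin{equation}\label{eq:Smono}
(S_\ell(A)-\mu A'):(A-A')\ge\tfrac18\mu|A-A'|^2-o(1).
\end{equation}
Fix $r>0$. For small $\ell$ we have $(\eta r)^{p-2}\ge\frac12$. Then, \eqref{eq:Sl} and \eqref{eq:mono} show that $(S_\ell(A)-S_\ell(A')):(A-A')\ge\frac14\mu|A-A'|^2$ if $\max\{|A|,|A'|\}\ge r$. Otherwise, this holds up to the error $\mu r^2$. Since $S_\ell(A')\to\mu A'$ uniformly on bounded sets, Young's inequality gives \eqref{eq:Smono}.

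We use \eqref{eq:Smono} in $B$, where $\sg(h+z)=\sg(z)$ is bounded. Outside $B$ we have $S_\ell(A)=A$ and $\mu=1$. Hence, for small $\ell$,
\[
(S_\ell(\sg(v)),\sg(y))\ge\tfrac18(\mu\,\sg(y),\sg(y))+(\mu\,\sg(z),\sg(y))-M\|\sg(y)\|-1 .
\]
Moreover, $v\cdot\nabla(h+z)=z\cdot\nabla z+y\cdot\nabla z+(y+h)\cdot\nabla h+h\cdot\nabla z+z\cdot\nabla h$, and
\[
|(h\cdot\nabla z,y)|+|(z\cdot\nabla h,y)|=|(h\cdot\nabla y,z)|+|(z\cdot\nabla h,y)|\le cM\|z\|_3\|\nabla y\| .
\]
We insert these estimates and \eqref{eq:conv} in \eqref{eq:rel} and absorb $\|\nabla y\|$ by Young's inequality.
\end{proof}

Between two controls we will let the fluid be Newtonian, in order to regain a bound on the gradient.

\begin{prop}[Relaxation]\label{prop:relax}
There exist $c_0,C_0>0$, depending only on $\Omega$, with the following property. Let $v$ be a flow on $[0,\tau]$, $\tau\le1$, with $p=2$. Let $w\in V(\Omega_\ell)$ satisfy
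\[
\|\nabla w\|+\tau^{-\frac12}D(0;w)\le K,\qquad\text{ where }\eta K\le c_0 .
\]
Then, $\tau$ is a regular time, $\|\nabla v(\tau)\|\le C_0K$, and $D(\tau;w)\le C_0K\tau^{\frac12}$.
\end{prop}

\begin{proof}
If $c_0$ is small, \eqref{eq:rel} and \eqref{eq:conv} give $\frac{d}{dt}D^2+\frac14\|\nabla y\|^2\le D^2+K^2$ for $D:=D(t;w)$. By Gronwall's lemma, $D^2+\int_0^\tau\|\nabla y\|^2\le c\tau K^2$. Hence, there is a regular time $t'\in(0,\tau)$ with $\|\nabla v(t')\|\le cK$. In the rescaled variables, the hypothesis of Proposition~\ref{prop:leray} reads $(\tau-t')\eta^4\|\nabla v(t')\|^4\le c_\Omega$. It holds if $c_0$ is small.
\end{proof}

\section{Realization result}\label{sec:5}

We now transfer Theorem~\ref{thm:semi} to the non-linear equations. Afterwards, we use the convective term to leave the class of linear maps.

\begin{prop}\label{prop:lin}
Let $L\in\mathcal S$, let $\mathcal K\subseteq H$ be compact, and let $M,\kappa>0$. Then, there is a control $\mu$ of duration $\tau\le\kappa$ such that, for all sufficiently small $\ell$, every flow governed by $\mu$ satisfies
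\[
D(\tau;h+La)\le(1+\kappa)D(0;h+a)+\kappa
\]
for all $a\in\mathcal K$ and all $M$-backgrounds $h$.
\end{prop}

\begin{proof}
The contractions for which the assertion holds for all $\mathcal K,M,\kappa$ form a semigroup, because controls can be concatenated. This semigroup is strongly closed, because strong convergence of contractions is uniform on $\mathcal K$. So let $L=e^{-A_\nu}$. As $D$ is Lipschitz continuous in its second argument, we may assume that $\mathcal K$ is a finite subset of the domain of $A_\nu^2$.

Let $\rho\in(0,1)$ and $a\in\mathcal K$. The curve $s\mapsto e^{-sA_\nu}a$ belongs to $C^1([0,1];Z_\nu)$. Projecting it in $Z_\nu$ onto a large finite-dimensional subspace of $\V$, we obtain a curve $\hat z$ with $\|\hat z(0)-a\|+\|\hat z(1)-La\|\le\rho$ and
\begin{equation}\label{eq:resid}
|(\hat z',y)+\mathfrak a_\nu(\hat z,y)|\le\rho\big(\|y\|+\mathfrak a_\nu(y,y)^{\frac12}\big)\le5\rho(1+\|y\|^2)+\tfrac1{16}\mathfrak a_\nu(y,y)\quad\text{ for all }y\in V .
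\end{equation}
Take $0\le\zeta\in C_0^\infty(0,1)$ with $\int\zeta=1$, and put
\[
s(t):=\int_0^{t/\tau}\zeta,\qquad\mu(t,x):=1+s'(t)\nu(x),\qquad z(t):=\hat z(s(t)).
\]
In Proposition~\ref{prop:rel}~(ii), the terms which carry the factor $s'$ are estimated by \eqref{eq:resid}. Since $(\sg(z),\sg(y))=-\frac12(\Delta z,y)$, the remaining terms on the right-hand side are at most $C(1+D^2)$, where $C$ depends on $M$ and $\hat z$ but not on $\tau$. Gronwall's lemma yields
\[
1+D(\tau;h+\hat z(1))^2\le e^{10\rho+2C\tau}\big(1+D(0;h+\hat z(0))^2\big).
\]
It remains to choose first $\rho$ and then $\tau$ small.
\end{proof}

Let $\Phi_s:\R^2\to\R^2$ be the flow map of the system
\begin{equation}\label{eq:ode}
\xi_1'=\xi_1\xi_2,\qquad\xi_2'=-\xi_1^2 .
\end{equation}
It preserves the Euclidean norm. We call $g:\R^2\to\R^2$ \textbf{admissible}, if $g=L_2\circ\Phi_s\circ L_1$ with $s>0$ and contractions $L_1,L_2$ of $\R^2$.

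\begin{lem}\label{lem:plane}
There exist a two-dimensional space $E_0\subseteq\Delta\V$ and $\gamma>0$ such that the map $\mathcal Q(z):=-\Pi_{E_0}P(z\cdot\nabla z)$, $z\in E_0$, is given in a suitable orthonormal basis by $\mathcal Q(\xi)=\gamma(\xi_1\xi_2,-\xi_1^2)$.
\end{lem}

\begin{proof}
Let $z:=\Delta(\partial_2\psi,-\partial_1\psi,0)$ with $0\neq\psi\in C_0^\infty(\R^3)$. If $\varphi\in\V$ equals $(x_1,x_2,-2x_3)$ near $\supp z$, then $(z\cdot\nabla z,\varphi)=-\|z\|^2\ne0$. By density, $(z\cdot\nabla z,\tilde z)\neq0$ for some $\tilde z\in\Delta\V$. On $E_0:=\operatorname{span}\{z,\tilde z\}$ the quadratic map $\mathcal Q$ is non-zero and satisfies $\mathcal Q(\xi)\cdot\xi=0$. Hence, $\mathcal Q(\xi)=l(\xi)(\xi_2,-\xi_1)$ with a non-zero linear form $l$. After a rotation of the basis, $l(\xi)=\gamma\xi_1$.
\end{proof}

\begin{thm}\label{thm:gate}
Let $E\subseteq\Delta\V(B\setminus\{0\})$ be two-dimensional and identified with $\R^2$ by an orthonormal basis. Let $g$ be admissible and $G(a):=a-\Pi_Ea+g(\Pi_Ea)$ for $a\in H$. Then, for all $M,\kappa>0$ there is a control $\mu$ of duration $\tau\le\kappa$ with the following property. If $\ell$ is sufficiently small, then every flow governed by $\mu$, for which $0$ is a regular time with $\|\nabla v(0)\|\le M$, satisfies
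\[
D\big(\tau;G(v(0))\big)\le\kappa .
\]
\end{thm}

\begin{proof}
We move the $E$-component to a much smaller scale, where convection dominates viscosity. There we alternate free evolution with projections. We identify $E_0$ with $\R^2$ as in Lemma~\ref{lem:plane}. The parameters $\rho\in(0,1)$, $n\in\mathbb N$ and $N$ are chosen in this order. Constants $C$ depend on none of them, and constants $C_\rho$ depend neither on $n$ nor on $N$.

\step{Step 1:} By Lemma~\ref{lem:split}, $v(0)=h+a$, where $h$ is a $cM$-background and $a$ lies in a fixed compact subset of $H$. Note that $\Pi_Eh=0$. Hence, there is a finite subset of $\V(\R^3\setminus\{0\})\cap E^\perp$, independent of the flow, which contains a field $b$ with
\begin{equation}\label{eq:net}
\|v(0)-h-b-\Pi_Ev(0)\|\le\rho .
\end{equation}
Choose a finite-dimensional space $E_1$ with $E_0\subseteq E_1\subseteq\Delta\V$ such that $\mathcal Q_1(\xi):=-\Pi_{E_1}P(\xi\cdot\nabla\xi)$ satisfies
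\[
\|\mathcal Q_1(\xi)+P(\xi\cdot\nabla\xi)\|\le\rho\|\xi\|^2\quad\text{ for all }\xi\in E_0 .
\]
For large $N$, we have $U_NE_1\subseteq\Delta\V(B)$, and the supports of these fields are disjoint from those of $b$ and of the fields in $E$. By Theorem~\ref{thm:semi}, every contraction of $E\oplus U_NE_1$, extended by the identity, belongs to $\mathcal S$. Such a map fixes $b$. Put
\[
\xi^j:=\Phi_{js/n}(L_1\Pi_Ev(0))\in E_0,\qquad j=0,\dots,n,
\]
so that $\|\xi^j\|\le C$. We begin with the control which Proposition~\ref{prop:lin} provides for the map that sends $\xi\in E$ to $U_NL_1\xi\in U_NE_0$ and annihilates $U_NE_1$. At its end, $D(\cdot\,;h+b+U_N\xi^0)\le3\rho$.

\step{Step 2:} Next, we use $\mu=1$ for the time $\sigma/(\eta N^{5/2})$, where $\sigma:=s/(\gamma n)$. Let $t$ be measured from the beginning of this period, put $\vartheta:=\eta N^{5/2}t\in[0,\sigma]$, and consider
\[
z:=b+U_N\xi(\vartheta),\qquad\xi(\vartheta):=\xi^j+\vartheta\mathcal Q_1(\xi^j).
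\]
Then, $\partial_tz+\eta\,z\cdot\nabla z=\eta N^{5/2}U_N(\mathcal Q_1(\xi^j)+\xi\cdot\nabla\xi)+\eta\,b\cdot\nabla b$. Therefore,
\begin{gather*}
\|P(\partial_tz+\eta\,z\cdot\nabla z)\|\le\eta N^{\frac52}(C\rho+C_\rho\sigma)+C_\rho,\\
\|\nabla z\|_\infty\le N^{\frac52}(C+C_\rho\sigma)+C_\rho,\qquad\|\sg(z)\|^2+\|z\|_3^2\le C_\rho N^2 .
\end{gather*}
We insert this in Proposition~\ref{prop:rel}~(ii), use $|(\sg(z),\sg(y))|\le\frac1{16}\|\sg(y)\|^2+4\|\sg(z)\|^2$, and divide by $\eta N^{5/2}$. Choose $n\ge1/\rho$ such that $C_\rho\sigma\le\rho$, and then $N$ such that $C_\rho N^2\le\rho^2\eta N^{5/2}$. We obtain
\begin{equation}\label{eq:free}
\tfrac{d}{d\vartheta}D^2\le C(D^2+\rho^2).
\end{equation}
After this period we apply Proposition~\ref{prop:lin}, with accuracy $n^{-2}$, to the orthogonal projection whose kernel is $U_N(E_1\cap E_0^\perp)$. It maps $b+U_N\xi(\sigma)$ to $b+U_N(\xi^j+\sigma\mathcal Q(\xi^j))$. By Lemma~\ref{lem:plane}, this differs from $b+U_N\xi^{j+1}$ by at most $Cn^{-2}$.

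\step{Step 3:} We perform Step~2 for $j=0,\dots,n-1$. Let $D_j$ be the value of $D(\cdot\,;h+b+U_N\xi^j)$ after $j$ rounds, and let $d_j:=(D_j^2+\rho^2)^{1/2}$. By \eqref{eq:free}, $d_{j+1}\le e^{C/n}d_j+Cn^{-2}$. Hence, $D_n\le C\rho$. Finally, we apply Proposition~\ref{prop:lin} to the map that sends $U_N\xi\in U_NE_0$ to $L_2\xi\in E$ and annihilates the orthogonal complement of $U_NE_0$ in $E\oplus U_NE_1$. Since $L_2\xi^n=g(\Pi_Ev(0))$, we conclude with \eqref{eq:net} that $D(\tau;G(v(0)))\le C\rho$.

All comparison fields range over compact sets which do not depend on the flow. Thus, one concatenated control and one bound on $\ell$ serve for all flows. We take $\rho\le\kappa/C$. The total duration is at most $\kappa$ if $N$ is large and the controls from Proposition~\ref{prop:lin} are short enough.
\end{proof}

\section{Application}\label{sec:6}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:visc}, again with $x_*=0$. Fix $\phi\in\Delta\V(B\setminus\overline{B_{1/2}})$ with $\|\phi\|=1$. For $\lambda\ge16$, let $E$ be the plane with the orthonormal basis $\phi,U_\lambda\phi$. We need two admissible maps. The first one passes an amplitude close to $1$ on to the next smaller scale and leaves the amplitude $\frac12$ behind. The second one uses this reservoir to pass a sign back to the larger scale.

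\begin{lem}\label{lem:maps}
For every $\lambda\ge16$ there exist $\theta\in(0,\frac1{10}]$ and admissible maps of the form
\[
g_\downarrow(x,y)=\big(\tfrac12f_\downarrow(x),\lambda^{-\frac12}f_\downarrow(x)\big),\qquad g_\uparrow(x,\lambda^{-\frac12}y)=\big(f_\uparrow(x,y),0\big)
\]
with the following properties:
\begin{description}
\item[(i)] If $|x-1|\le\theta$, then $|f_\downarrow(x)-1|\le\frac12\theta$.
\item[(ii)] If $\varsigma\in\{-\frac12,\frac12\}$, $|x-\frac12|\le\theta$ and $|y-\varsigma|\le3\theta$, then $|f_\uparrow(x,y)-\varsigma|\le\frac32\theta$.
\end{description}
\end{lem}

\begin{proof}
\textbf{ad (i)} The first component of $\Phi_1(x,0)$ is $x/\cosh x$. Put $f_\downarrow(x):=x\cosh(1)/\cosh x$. The map $g_\downarrow$ is admissible, since $\cosh^2(1)(\frac14+\frac1\lambda)<1$. Moreover, $f_\downarrow(1)=1$ and $f_\downarrow'(1)=1-\tanh1\in(0,\frac12)$. So (i) holds for small $\theta$.

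\step{ad (ii)} Consider the solution of \eqref{eq:ode} which starts at $(\lambda^{-1/2}\varsigma,\frac12)$. Its norm is $R:=\frac12(1+\lambda^{-1})^{1/2}$, and $\xi_2'=\xi_2^2-R^2$. Hence, at some time $s>0$, the same for both signs, it reaches $(2R\varsigma,0)$. Let $f_\uparrow(x,y)$ be the first component of $(2R)^{-1}\Phi_s(\lambda^{-1/2}y,x)$. Then, $g_\uparrow$ is admissible and $f_\uparrow(\frac12,\varsigma)=\varsigma$. As $\Phi_s$ preserves the norm, $4R^2f_\uparrow^2$ agrees with $x^2+\lambda^{-1}y^2$ up to terms of second order at $(\frac12,\varsigma)$. At this point we therefore have $|\partial_xf_\uparrow|=\frac{\lambda}{\lambda+1}$ and $|\partial_yf_\uparrow|=\frac1{\lambda+1}$. Since $\frac{\lambda+3}{\lambda+1}<\frac32$, (ii) holds for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{1. Choice of the constants:} Let $G_\downarrow$ and $G_\uparrow$ correspond to $g_\downarrow$ and $g_\uparrow$ as in Theorem~\ref{thm:gate}. We have $\|\nabla U_\lambda\phi\|=\lambda\|\nabla\phi\|$ and $|(v,U_\lambda\phi)|\le\|v\|_6\|U_\lambda\phi\|_{6/5}\le c\lambda^{-1}\|\nabla v\|$. Hence, there is $c_\phi\ge\|\nabla\phi\|$, depending only on $\phi$, such that
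\begin{equation}\label{eq:Gdown}
\lambda^{-\frac12}\|\nabla G_\downarrow(v)\|\le c_\phi\big(\lambda^{-\frac12}\|\nabla v\|+1\big)\quad\text{ for all }v\in V\text{ with }|(v,\phi)-1|\le\theta .
\end{equation}
With $c_0,C_0$ from Proposition~\ref{prop:relax}, we fix $\lambda\ge16$ with $\lambda^{1/2}\ge2C_0c_\phi$. This determines $\theta$. We put
\[
K_0:=2(c_\phi+1),\qquad M:=C_0K_0,\qquad M_1:=e^{C_{cM}/2}(1+c^2M^2)^{\frac12},
\]
where $c$ is the constant of Lemma~\ref{lem:split} and $C_{cM}$ that of Proposition~\ref{prop:rel}. By \eqref{eq:weak} there is $M_2$, independent of $\eta$ and $\ell$, such that every flow satisfies
\begin{equation}\label{eq:drift}
|\tfrac{d}{dt}(v,\phi)|\le M_2\quad\text{ as long as }\|v\|_{L^2(B)}\le M_1\text{ and }p=2\text{ on }\supp\phi .
\end{equation}
Next, we fix $\tau\in(0,\frac14]$ with $M\tau^{1/2}\le\frac\theta2$ and $4M_2\tau\le\frac\theta2$. We put $K_1:=M_1(1+\tau^{-1/2})$, and fix $\eta\in(0,1]$ with $\eta\max\{K_0,K_1\}\le c_0$ and $\eta\|\phi\|_3\le\delta$. Finally, let $\kappa:=\min\{\tau,\frac\theta4,(\tau/\lambda)^{1/2}\}$. Theorem~\ref{thm:gate}, with this $\kappa$, provides a control $\mu_\downarrow$ for $G_\downarrow$ and the gradient bound $M$, and a control $\mu_\uparrow$ for $G_\uparrow$ and the gradient bound $\lambda^{1/2}C_0K_1$. Their durations satisfy $\tau_\downarrow,\tau_\uparrow\le\tau$.

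\step{2. The exponent:} Let $\ell_k:=\lambda^{-k}\ell_0$. We define times
\[
0=r_0<t_0<r_1<t_1<\dots<t_*<\dots<t_1'<r_1'<t_0'<r_0'
\]
by $t_*=\lim r_k=\lim r_k'$ and
\[
t_k-r_k=r_k'-t_k'=\tau\ell_k^2,\qquad r_{k+1}-t_k=\tau_\downarrow\ell_k^2,\qquad t_k'-r_{k+1}'=\tau_\uparrow\ell_k^2 .
\]
Summing a geometric series gives $r_k'-t_k\le4\tau\ell_k^2$. We extend the controls by $1$ and set $p:=2+\sum_{k\ge0}q_k$, where
\[
q_k(t,x):=\frac{\log\mu_k(t,x)}{\log(\ell_k^{-2})},\qquad\mu_k(t,x):=\mu_\downarrow\Big(\frac{t-t_k}{\ell_k^2},\frac x{\ell_k}\Big)\,\mu_\uparrow\Big(\frac{t-r'_{k+1}}{\ell_k^2},\frac x{\ell_k}\Big).
\]
Thus, at scale $\ell_k$ the flow is governed by $\mu_\downarrow$ on $[t_k,r_{k+1}]$ and by $\mu_\uparrow$ on $[r_{k+1}',t_k']$. On $[r_k,t_k]$ and $[t_k',r_k']$ we have $p=2$. On the whole interval $[t_k,r_k']$ we have $p=2$ outside $B_{\ell_k}$. We choose $\ell_0$ so small that Theorem~\ref{thm:gate} applies to both controls for all $\ell\le\ell_0$, that $r_0'<T$, that $r_0'+\ell_0<\delta$, and that $p\le2+\delta$.

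The supports of the $q_k$ are disjoint and accumulate only at $(t_*,0)$. Moreover, $0\le q_k\le C/\log(1/\ell_k)$, and $q_k$ is Lipschitz continuous with constant $C\ell_k^{-2}$. Consider two points at distance $r\le\frac12$. The values of $q_k$ at these points differ by at most $4C/\log(1/r)$ if $r\ge\ell_k^4$, and by at most $Cr^{1/2}$ otherwise. At most two indices $k$ contribute. Hence, $p$ is $\log$-H\"older continuous, and (i) is proved.

For a solution $u$ we write, keeping the original time as the argument,
\[
v_k(t):=\eta^{-1}\ell_k\,u(t,\ell_k\,\cdot),\qquad x_k(t):=(v_k(t),\phi),
\]
and we denote by $D_k$ the quantity $D$ at scale $\ell_k$. Note that $v_{k+1}=\lambda^{1/2}U_\lambda^{-1}v_k$. So the passage from $k$ to $k+1$ multiplies $L^2$-distances by $\lambda^{1/2}$ and $L^2$-norms of gradients by $\lambda^{-1/2}$. Moreover, $\Pi_Ev_k=(x_k,\lambda^{-1/2}x_{k+1})$. Let
\[
\mathcal U:=\{u_0\in H(\Omega)\mid\|\eta^{-1}\ell_0\,u_0(\ell_0\,\cdot)-\phi\|<\tau^{\frac12}\}.
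\]
The centre of this ball lies in $\V(\Omega)$ and has the $L^3$-norm $\eta\|\phi\|_3\le\delta$. This proves (ii).

\step{3. Blow-up:} Let $u$ be a Leray--Hopf solution with $u_0\in\mathcal U$. We claim that, for every $k$,
\begin{equation}\label{eq:ind}
t_k\text{ is a regular time},\qquad\|\nabla v_k(t_k)\|\le M,\qquad|x_k(t_k)-1|\le\theta .
\end{equation}
For $k=0$ this is Proposition~\ref{prop:relax} with $w=\phi$ and $K=K_0$. If \eqref{eq:ind} holds for $k$, then Theorem~\ref{thm:gate} gives
\begin{equation}\label{eq:after}
D_k\big(r_{k+1};G_\downarrow(v_k(t_k))\big)\le\kappa .
\end{equation}
Put $w:=\lambda^{1/2}U_\lambda^{-1}G_\downarrow(v_k(t_k))\in V(\Omega_{\ell_{k+1}})$. Then, $D_{k+1}(r_{k+1};w)\le\tau^{1/2}$ and $(w,\phi)=f_\downarrow(x_k(t_k))$. By \eqref{eq:Gdown}, $\|\nabla w\|+1\le c_\phi\lambda^{-1/2}M+c_\phi+1\le K_0$. Proposition~\ref{prop:relax} on $[r_{k+1},t_{k+1}]$, Lemma~\ref{lem:maps}~(i) and $M\tau^{1/2}\le\frac\theta2$ now yield \eqref{eq:ind} for $k+1$.

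Let $h_k$ be the background which Lemma~\ref{lem:split} assigns to $v_k(t_k)$. Since $t_*-t_k\le\ell_k^2$, Proposition~\ref{prop:rel}~(i) gives
\begin{equation}\label{eq:apriori}
\|\nabla h_k\|\le M_1,\qquad\|v_k(t)\|_{L^2(B)}\le D_k(t;h_k)\le M_1
\end{equation}
for all $t\in[t_k,t_*]$. By \eqref{eq:after} and Lemma~\ref{lem:maps}~(i), $|x_k(r_{k+1})-\frac12|\le\frac\theta2$. The controls at the smaller scales do not meet the support of $\phi$ at scale $\ell_k$. Hence, \eqref{eq:drift} implies
\begin{equation}\label{eq:res}
|x_k(t)-\tfrac12|\le\tfrac\theta2+4M_2\tau\le\theta
\end{equation}
for all $t\in[r_{k+1},t_*]$. For these $t$ we obtain, with $c>0$ independent of $k$,
\[
\|u(t)\|_{L^\infty(B_{\ell_k})}\ge c\eta\ell_k^{-1},\qquad\|u(t)\|_{L^3(B_{\ell_k}\setminus B_{\ell_k/2})}\ge c\eta .
\]
The annuli are disjoint, and $t_*-t\ge\tau\lambda^{-4}\ell_k^2$ for $t\le r_{k+2}$. This proves (iii).

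\step{4. Amplification of a seed:} For $n\ge1$ and $\varsigma\in[-\frac12,\frac12]$, let
\[
a_{n,\varsigma}:=u(t_n)+(\varsigma-x_n(t_n))\,\eta\ell_n^{-1}\phi(\cdot/\ell_n).
\]
This is $u(t_n)$ with the coefficient $x_n$ replaced by $\varsigma$. The coefficients $x_k$, $k<n$, are unchanged. Let $\varsigma=\pm\frac12$, and consider any Leray--Hopf solution on $[t_n',T]$ with the initial value $a_{n,\varsigma}$. For $t\ge t_n'$, the symbols $v_k,x_k,D_k$ refer to this solution. We claim that
\begin{equation}\label{eq:up}
|x_k(t_k')-\varsigma|\le2\theta\quad\text{ for }k=n,n-1,\dots,0 .
\end{equation}

For $k\le n$, the background $h_k$ vanishes where $u(t_n)$ was modified, and $|\varsigma|\le|x_n(t_n)|$. Hence, $D_k(t_n';h_k)\le D_k(t_n;h_k)$. The intervals $[t_k,t_n]$ and $[t_n',r_k']$ have total length at most $4\tau\ell_k^2\le\ell_k^2$. Applying Proposition~\ref{prop:rel}~(i) on both of them, we see that \eqref{eq:apriori} also holds for $t\in[t_n',r_k']$. In the same way, \eqref{eq:res} also holds for $k<n$ and $t\in[t_n',r_{k+1}']$.

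For $k=n$, \eqref{eq:up} is trivial. Assume that it holds for $k+1$. Proposition~\ref{prop:relax} on $[t_{k+1}',r_{k+1}']$, with $w=h_{k+1}$ and $K=K_1$, shows that $r_{k+1}'$ is a regular time and that $\|\nabla v_k(r_{k+1}')\|\le\lambda^{1/2}C_0K_1$. By \eqref{eq:drift} and \eqref{eq:res},
\[
|x_{k+1}(r_{k+1}')-\varsigma|\le3\theta,\qquad|x_k(r_{k+1}')-\tfrac12|\le\theta .
\]
Theorem~\ref{thm:gate} and Lemma~\ref{lem:maps}~(ii) now give $|x_k(t_k')-\varsigma|\le\frac32\theta+\kappa\le2\theta$. This proves \eqref{eq:up}.

\step{5. Non-uniqueness:} Let $u_{n,\varsigma}^j$ solve the $j$-th regularized problem on $[t_n',T]$ with the initial value $a_{n,\varsigma}$. Let $X_n^j(\varsigma)$ be its coefficient $x_0(t_0')$, which is continuous in $\varsigma$. By Proposition~\ref{prop:exist}, \eqref{eq:up} and $\theta\le\frac1{10}$, there is $j_n\ge n$ such that
\[
X_n^{j_n}(-\tfrac12)\le-\tfrac14,\qquad X_n^{j_n}(\tfrac12)\ge\tfrac14 .
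\]
Fix $\omega\in[-\frac14,\frac14]$ and choose $\varsigma_n\in[-\frac12,\frac12]$ with $X_n^{j_n}(\varsigma_n)=\omega$. By \eqref{eq:apriori} and \eqref{eq:ind},
\[
\|a_{n,\varsigma_n}-u(t_*)\|\le(2M_1+2)\,\eta\,\ell_n^{\frac12}\to0\quad(n\to\infty).
\]
Since $t_n'\downarrow t_*$, Proposition~\ref{prop:exist} yields a Leray--Hopf solution $u_\omega$ on $[t_*,T]$ with $u_\omega(t_*)=u(t_*)$ and $x_0(t_0')=\omega$. The function which equals $u$ on $[0,t_*]$ and $u_\omega$ on $[t_*,T]$ is weakly continuous and satisfies \eqref{eq:weak}. Adding the two energy inequalities shows that it is a Leray--Hopf solution on $[0,T]$. Different values of $\omega$ give different solutions. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visc}]
For a stress $\mu(t,x)A$ with bounded measurable $\mu\ge1$, Proposition~\ref{prop:exist} follows from Step~1 of its proof, since the stress is linear. We now say that a flow is governed by a control if its viscosity is equal to this control, and we read $\mu=1$ for $p=2$. Then, \eqref{eq:Sl} becomes $S_\ell(A)=\mu A$, and \eqref{eq:Smono} is trivial. All other arguments of Sections~\ref{sec:4} and~\ref{sec:5} are unchanged. The preceding proof applies with the viscosity $\mu:=\prod_k\mu_k$. It is bounded, and smooth except at $(t_*,0)$, because the supports of the functions $\mu_k-1$ are disjoint and accumulate only at this point.
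\end{proof}

\end{document}
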